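\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\bH}{\boldsymbol H}
\newcommand{\bL}{\boldsymbol L}
\newcommand{\eps}{\boldsymbol\varepsilon_\Gamma}
\newcommand{\PG}{\boldsymbol P_\Gamma}
\newcommand{\PK}{\boldsymbol P_{\mathcal K}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
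\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\BB}{\mathbb B}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\divg}{\operatorname{div}_\Gamma}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Attractors for the surface Navier--Stokes equation]{Attractors for the
tangential surface\\ Navier--Stokes equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poiatti and Stefanelli showed that the forced Navier--Stokes equation with
variable viscosity on a closed surface has a $\sigma$-attractor or an unbounded
attractor, according to the sign of the work done by the force on the Killing
component of the velocity. We give a short proof which uses weak solutions only.
The computation that yields uniqueness in $L^2$ applies without change in
$H^{-1/2}$. Hence, on bounded sets of $L^2$, the solution map is Lipschitz
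continuous from $H^{-1/2}$ to $L^2$, and the attractors are obtained by
intersecting nested compact sets. No regularity theory for the Stokes operator
is needed, and the viscosity may be discontinuous. The proof also shows that
bounded parts of the unbounded attractor have finite fractal dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Gamma\subset\R^3$ be a smooth, compact, and connected surface without
boundary. We study the long-time dynamics of the \emph{tangential surface
Navier--Stokes equation} \cite{JOR}
\begin{align}
&\partial_t\bu+(\bu\cdot\nabla_\Gamma)\bu-2\PG\divg(\nu\,\eps(\bu))
 +\nabla_\Gamma p=\bff(\bu),\label{ns1}\\
&\divg\bu=0,\qquad \bu(0)=\bu_0.\label{ns2}
\end{align}
The unknowns are the tangential velocity $\bu$ and the pressure $p$. We write
$\PG$ for the projection onto the tangent plane, $\nabla_\Gamma$ for the
covariant derivative, and $\eps(\bu)$ for the symmetric part of
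$\nabla_\Gamma\bu$. The viscosity $\nu>0$ varies along $\Gamma$, and the force
$\bff$ may depend on the velocity.

Viscosity does not damp the \emph{Killing fields}, that is, the solutions to
$\eps(\bk)=\boldsymbol0$. For constant $\nu$ and $\bff=\boldsymbol0$, these are
exactly the equilibria \cite{PSW}, and every solution converges to one of them
\cite{SW}. A compact global attractor is therefore not to be expected. Ilyin
\cite{Il1,Il2} had earlier studied attractors for the model based on the Hodge
Laplacian, where harmonic fields play a similar role.

The forced problem \eqref{ns1}--\eqref{ns2} was treated by Poiatti and
Stefanelli \cite{PS}, who describe the set $\cJ$ filled by the complete
trajectories that are bounded in the past. Their main theorem
\cite[Theorem~3.23]{PS} concerns forces which do not feed the Killing component.
It states that $\cJ$ attracts all bounded sets, is minimal with this property,
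and is a countable union of compact, connected, invariant subsets of $\bH^1$ of
finite fractal dimension. Following \cite{BFL}, they call $\cJ$ the
\emph{$\sigma$-attractor}. They also construct a $\sigma$-exponential attractor
\cite[Theorem~3.25]{PS} and, under the opposite sign condition, show that $\cJ$
is an \emph{unbounded attractor} in the sense of \cite{CG}, see
\cite[Theorem~3.33]{PS}.

The proofs in \cite{PS} rest on strong solutions. These are built by maximal
regularity and continued by an $\bH^2$ estimate for the Stokes operator with
variable viscosity. Higher-order bounds, uniform in time, then lead to an
$\bL^2$--$\bH^1$ smoothing estimate for differences, after which abstract
theorems on global, exponential, and unbounded attractors are applied.

Our purpose is to prove the three theorems without any of these steps. Let
$\|\cdot\|_s$ be the norm of order $s$ defined by the Stokes operator, so that
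$\|\cdot\|_0$ is the $\bL^2$ norm. The difference $\bw$ of two weak solutions
satisfies
\begin{equation}\label{intro:key}
\ddt\|\bw\|_s^2+\|\bw\|_{s+1}^2\le g(t)\|\bw\|_s^2
\qquad\text{for } s=0\text{ and } s=-\tfrac12,
\end{equation}
where the energy estimate controls the integral of $g$. For $s=0$ this is the
usual proof of uniqueness, and the same line of computation covers $s=-1/2$.
Putting the two cases together gives
\begin{equation}\label{intro:smooth}
t\|\bw(t)\|_0^2\le C\int_0^t\|\bw\|_0^2\le C\|\bw(0)\|_{-1/2}^2 .
\end{equation}
Closed balls of $\bL^2$ are compact for the norm on the right. Both the
compactness and the finite dimension of the attractors follow directly. Inequality
\eqref{intro:key} also gives $\bH^1$ regularity when applied to time translates.
With a residual added, it gives existence when applied to Galerkin
approximations.

Two known methods also bound the dimension by energy estimates alone, and could
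be used to shorten \cite{PS}. The method of $\ell$-trajectories \cite{MP} lifts
the dynamics to a space of curves, estimates $\partial_t\bw$, and applies the
Aubin--Lions lemma. The recent preprint \cite{Ent} avoids $\partial_t\bw$ by
counting separated trajectories at a suitably chosen time. Both methods have a
wider scope than ours, but for \eqref{ns1}--\eqref{ns2} neither the lifting nor
the counting is needed. Estimate \eqref{intro:smooth} adds one line to the
uniqueness proof, and what remains to be covered is a ball of initial data. The
price is that we use the embedding $H^{1/2}\hookrightarrow L^4$ in place of
Ladyzhenskaya's inequality.

Several ingredients are borrowed. Estimating differences below the energy norm
is a familiar device, see \cite{GMT} for fluids with variable viscosity and
\cite{KZ} for an application to attractors. Obtaining regularity from a bound on
$\partial_t\bu$ goes back to Ladyzhenskaya \cite{Lad}. The passage from smoothing
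to iterated coverings and exponential attractors is that of \cite{EFNT,EMZ}, see
also \cite{CS}. Our treatment of unbounded trajectories, in particular the degree
argument, follows \cite{CG,BCGK}. All these arguments are written out below, and
no result on attractors is quoted.

Section \ref{sec:not} fixes the notation and lists the standard facts we use.
The results are stated in Section \ref{sec:main} and proved in Sections
\ref{sec:p1}--\ref{sec:p4}. Appendix \ref{sec:app}, on which nothing else
depends, recovers the strong solutions of \cite[Theorem~3.1]{PS}. We do not
discuss backward uniqueness, nor the refinements for special forces given in
\cite{PS}.

\section{Notation and functional setting}\label{sec:not}

Let $H=\bL^2_\sigma(\Gamma)$ and $V=\bH^1_\sigma(\Gamma)$ be the spaces of
divergence-free tangential fields of class $L^2$ and $H^1$. The embedding
$V\subset H$ is dense and compact. We denote by $(\cdot,\cdot)$ and $\|\cdot\|$
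the scalar product and the norm of $\bL^2$, and by $\langle\cdot,\cdot\rangle$
the pairing of $V'$ with $V$. Metric notions refer to $H$, unless we say
otherwise. In particular, $|B|:=\sup_{\bv\in B}\|\bv\|$ and
$\dist(B,D):=\sup_{\bv\in B}\inf_{\bz\in D}\|\bv-\bz\|$. The fractal dimension
of a compact set is $\limsup_{\delta\to0}\log N_\delta/\log(1/\delta)$, where
$N_\delta$ is the least number of balls of radius $\delta$ covering it.

Throughout the paper we assume that
\begin{equation}\label{standing}
\nu\in L^\infty(\Gamma),\qquad \nu\ge\nu_*>0,\qquad
\bff:H\to H\ \text{ is Lipschitz continuous}.
\end{equation}

Let $\cK:=\{\bk\in V:\eps(\bk)=\boldsymbol0\}$ be the finite-dimensional space of
Killing fields and $\PK$ the orthogonal projection of $H$ onto it. We set
\[
\bv_K:=\PK\bv,\qquad \bv_{NK}:=\bv-\bv_K,\qquad
\BB_r:=\{\bv\in H:\|\bv_K\|\le r\}.
\]
Korn's inequalities, see \cite[(4.7)]{JOR} and \cite[Theorem~A.3]{SW}, read
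\begin{equation}\label{korn}
\|\bv\|_{\bH^1}\le C(\|\bv\|+\|\eps(\bv)\|),\qquad
\|\bv_{NK}\|_{\bH^1}\le C_P\|\eps(\bv)\|\qquad\forall\bv\in V.
\end{equation}

By the first of these, the formula
\[
\langle A\bv,\bz\rangle:=(\bv,\bz)+2\int_\Gamma\nu\,\eps(\bv):\eps(\bz)
\]
defines an equivalent scalar product on $V$. Thus $H$ has an orthonormal basis
$(\be_j)$ with $A\be_j=\lambda_j\be_j$ and
$1\le\lambda_1\le\lambda_2\le\dots\to\infty$. Let $\Pi_n$ be the projection onto
the first $n$ modes. For $s\in\R$, let $V_s$ be the Hilbert space of series
$\bv=\sum_jv_j\be_j$ with
\[
\|\bv\|_s^2:=\sum_j\lambda_j^sv_j^2<\infty .
\]
Then $V_1=V$, $V_0=H$, and $V_{-1}=V'$. The norms increase with $s$, the
embedding $H\subset V_{-1/2}$ is compact, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{interp}
\|\bv\|_s^2\le\|\bv\|_{s-\delta}\|\bv\|_{s+\delta}.
\end{equation}
Interpolating the inclusions $H\subset L^2(\Gamma;\R^3)$ and
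$V\subset H^1(\Gamma;\R^3)$ and using Sobolev's theorem in dimension two
\cite{LM,Tay}, we have
\begin{equation}\label{sob}
V_{1/2}=[H,V]_{1/2}\hookrightarrow H^{1/2}(\Gamma;\R^3)
\hookrightarrow L^4(\Gamma;\R^3).
\end{equation}

Integrating the convective term by parts, we define $F:V\to V'$ by
\[
\langle F(\bv),\bz\rangle:=(\bff(\bv)+\bv,\bz)
+\int_\Gamma(\bv\otimes\bv):\eps(\bz).
\]
The integral vanishes if $\bz\in\cK$. It also vanishes if $\bz=\bv$, since it
then equals $\frac12\int_\Gamma\bv\cdot\nabla_\Gamma|\bv|^2$. By H\"older's
inequality and \eqref{sob},
\begin{equation}\label{F}
\begin{gathered}
\|F(\bu)-F(\bv)\|_{-1}\le m(\bu,\bv)\,\|\bu-\bv\|_{1/2},\\
\text{where}\quad m(\bu,\bv):=C(1+\|\bu\|_{1/2}+\|\bv\|_{1/2}).
\end{gathered}
\end{equation}

Finally, let $W_T:=L^2(0,T;V)\cap H^1(0,T;V')$. This space embeds into
$C([0,T];H)$, hence into $L^4(0,T;V_{1/2})$ by \eqref{interp}. For $\bw\in W_T$
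and $s\le0$, the function $\|\bw\|_s^2$ is absolutely continuous, with derivative
$2\langle\partial_t\bw,A^s\bw\rangle$; apply \cite[Ch.~III, Lemma~1.2]{Tem} to
$A^{s/2}\bw$. A \emph{weak solution} to \eqref{ns1}--\eqref{ns2} is a function
$\bu$ which belongs to $W_T$ for all $T>0$ and satisfies
\begin{equation}\label{weak}
\partial_t\bu+A\bu=F(\bu)\quad\text{in $V'$, for a.e. } t>0,\qquad\bu(0)=\bu_0.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Well-posedness and smoothing}\label{sec:well}

The first statement is proved in Section \ref{sec:p1}.

\begin{theorem}[Well-posedness and smoothing]\label{thm:well}
Every $\bu_0\in H$ gives rise to exactly one weak solution. Given $R,T>0$, there
is $L>0$ such that any two weak solutions with $\|\bu(0)\|,\|\bv(0)\|\le R$
satisfy, for $0<t\le T$ and $0<h\le1$,
\begin{gather}
\|\bu(t)-\bv(t)\|^2+\int_0^t\|\bu-\bv\|_1^2\le L\|\bu(0)-\bv(0)\|^2,\label{dep}\\
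\sqrt t\,\|\bu(t)-\bv(t)\|\le L\|\bu(0)-\bv(0)\|_{-1/2},\label{smooth}\\
t\,\|\bu(t+h)-\bu(t)\|\le Lh,\qquad\sqrt t\,\|\bu(t)\|_1\le L.\label{reg}
\end{gather}
\end{theorem}

In particular, $S(t)\bu_0:=\bu(t)$ defines a semigroup on $H$, which is jointly
continuous in $(t,\bu_0)$.

\subsection{Long-time behavior: Preliminaries}\label{sec:prel}

A \emph{complete trajectory} is a map $\xi:\R\to H$ with
$S(t)\xi(\tau)=\xi(t+\tau)$ for all $t\ge0$ and $\tau\in\R$. We consider the sets
\begin{align*}
\cJ&:=\{\xi(0):\ \xi\text{ is a complete trajectory and }
\xi((-\infty,0])\text{ is bounded}\},\\
\cI&:=\{\xi(0):\ \xi\text{ is a complete trajectory and }
\xi(\R)\text{ is bounded}\}.
\end{align*}

\begin{lemma}[First properties of $\cJ$]\label{lem:J}
We have $S(t)\cJ=\cJ$ for all $t\ge0$. The set $\cJ$ lies in $V$ and has empty
interior in $H$. For each $\bz\in\cJ$ there is a bounded set $B_{\bz}$ such that
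$\bz\in S(t)B_{\bz}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Time shifts preserve boundedness in the past, which gives invariance. By
\eqref{reg}, $\cJ=S(1)\cJ$ lies in the proper subspace $V$ of $H$. If
$\bz=\xi(0)$, take $B_{\bz}:=\xi((-\infty,0])$.
\end{proof}

For $X\subset H$ and $t\ge0$, we collect the endpoints of the trajectories of
duration $t$ that stay in $X$:
\[
X_t:=\{S(t)\bv:\ S(\tau)\bv\in X\ \text{ for all }\tau\in[0,t]\},\qquad
X_\infty:=\bigcap_{t>0}X_t.
\]
All the attractors will be built from these sets. The next two propositions are
proved in Section \ref{sec:p2}.

\begin{proposition}[Confined trajectories]\label{prop:X}
Let $X\subset H$ be closed and convex, with $|X|\le R$.
\begin{enumerate}
\item[(i)] The sets $X_t$, $t>0$, are compact and decrease with $t$. Every
neighborhood of $X_\infty$ contains $X_t$ for large $t$.
\item[(ii)] $X_\infty\subset\cJ$.
\item[(iii)] There is $N\in\N$ such that, for all $k\in\N$, the set $X_k$ is a
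union of at most $N^k$ sets of diameter at most $2^{1-k}R$. In particular, the
fractal dimension of $X_\infty$ does not exceed $\log_2N$.
\end{enumerate}
\end{proposition}

To keep trajectories in a bounded set, we assume that there are
$c_1,c_2,c_3\ge0$ with
\begin{equation}\label{NK}
\begin{gathered}
(\bff(\bv),\bv_{NK})\le c_1\|\bv_{NK}\|^2+c_2\|\bv_{NK}\|+c_3\|\bv_K\|^2
\quad\forall\bv\in H,\\
\zeta:=2\nu_*/C_P^2-c_1>0,
\end{gathered}
\end{equation}
and we set $\omega_r:=c_2^2/\zeta^2+2c_3r^2/\zeta$.

\begin{proposition}[The two components]\label{prop:comp}
For every weak solution, $\bu_K$ is of class $C^1$ in time and
\begin{equation}\label{uK}
\ddt\|\bu_K\|^2=2(\bff(\bu),\bu_K).
\end{equation}
If \eqref{NK} holds and $\|\bu_K\|\le r$ on $[0,t]$, then
\begin{equation}\label{uNK}
\|\bu_{NK}(t)\|^2-\omega_r\le e^{-\zeta t}\big(\|\bu_{NK}(0)\|^2-\omega_r\big).
\end{equation}
\end{proposition}

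\begin{remark}[Comparison of the assumptions]
In \cite{PS} the viscosity is Lipschitz continuous, and the force satisfies
\eqref{standing} after Helmholtz projection. The conditions on the non-Killing
part of the force, introduced in \cite[Proposition~3.10]{PS}, are \eqref{NK} with
the stronger requirement $2\nu_*/C_P^2-2c_1>0$. There, $c_3=c_2$ for bounded
trajectories and $c_3=0$ for unbounded ones. The additional growth condition of
\cite{PS} on the Killing part of the force is not needed.
\end{remark}

\subsection{Attractors for bounded trajectories}\label{sec:bdd}

Here we assume that
\begin{equation}\label{neg}
(\bff(\bv),\bv_K)\le0\qquad\forall\bv\in H.
\end{equation}
The following two results contain \cite[Theorems~3.23 and~3.25]{PS}. Their proofs
are in Section \ref{sec:p3}.

\begin{theorem}[$\sigma$-attractor]\label{thm:sigma}
Assume \eqref{standing}, \eqref{NK}, and \eqref{neg}. For every $r\ge0$, the set
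$\BB_r$ is positively invariant and $(S(t),\BB_r)$ has a global attractor
$\cA_r\subset V$. This is nonempty, compact, connected, invariant, and of finite
fractal dimension. Moreover:
\begin{enumerate}
\item $\cJ=\cI=\bigcup_{r\ge0}\cA_r=\bigcup_{n\in\N}\cA_n$.
\item $\cJ\subset V$, and $\cJ$ has empty interior in $H$.
\item Every bounded $B\subset H$ lies in some $\BB_r$, and for any such $r$
\[
\dist(S(t)B,\cJ)\le\dist(S(t)B,\cA_r)\to0\quad\text{as }t\to\infty.
\]
\item $S(t)\cJ=\cJ$ for all $t\ge0$.
\item Every closed set which attracts all bounded sets contains $\cJ$.
\end{enumerate}
\end{theorem}

\begin{theorem}[$\sigma$-exponential attractor]\label{thm:exp}
Under the same assumptions, for every $r\ge0$ there are a compact, positively
invariant set $\cM_r\subset\BB_r$ of finite fractal dimension and an increasing
function $Q_r$ such that
\[
\dist(S(t)B,\cM_r)\le Q_r(|B|)\,2^{-t}
\]
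for all $t\ge0$ and all bounded $B\subset\BB_r$. Consequently,
$\cM:=\bigcup_{n\in\N}\cM_n$ is positively invariant and attracts every bounded
subset of $H$ exponentially.
\end{theorem}

\subsection{Attractors for possibly unbounded trajectories}\label{sec:unb}

We now replace \eqref{neg} by the assumption that, for some $R_0>0$,
\begin{equation}\label{pos}
(\bff(\bv),\bv_K)\ge0\qquad\text{whenever }\|\bv_K\|\ge R_0.
\end{equation}
The next theorem is proved in Section \ref{sec:p4}.

\begin{theorem}[Unbounded attractor]\label{thm:unb}
Assume \eqref{standing}, \eqref{NK} with $c_3=0$, and \eqref{pos}. Then:
\begin{enumerate}
\item $\|\bv_{NK}\|^2\le\omega_0$ on $\cJ$, and $\cJ=\bigcap_{t\ge0}S(t)Q$ for
every set $Q\supset\cJ$ on which $\|\bv_{NK}\|$ is bounded.
\item $\cJ$ is closed and invariant.
\item $\cJ\subset V$, and $\cJ$ has empty interior in $H$.
\item The intersection of $\cJ$ with a closed bounded set is compact and has
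finite fractal dimension.
\item If $B$ is bounded, $r\ge0$, and $S(t)B\cap\BB_r\neq\emptyset$ for all large
$t$, then
\[
\dist(S(t)B\cap\BB_r,\cJ)\to0\quad\text{as }t\to\infty.
\]
Every closed set with this property contains $\cJ$.
\item $\PK\cJ=\cK$. In particular, $\cJ\neq\emptyset$.
\end{enumerate}
\end{theorem}

\begin{remark}[The set $Q$]
In \cite[Theorem~3.33]{PS}, $Q$ is the closure of the forward orbit of
$\{\|\bv_{NK}\|\le\frac12+\omega\}$. The constant $\omega$ is such that, for some
$\zeta'>0$, all solutions obey
$\|\bu_{NK}(t)\|^2\le e^{-\zeta't}\|\bu_{NK}(0)\|^2+\omega$. This inequality
bounds $\|\bv_{NK}\|$ on $Q$. Together with Lemma \ref{lem:J}, it also gives
$\|\bv_{NK}\|\le\sqrt\omega\le\frac12+\omega$ on $\cJ$. Hence (1) applies to this
$Q$, and Theorem \ref{thm:unb} contains the result of \cite{PS}. The finite
dimension in (4) is not obtained there.
\end{remark}

\section{Well-posedness and smoothing: Proofs of Section \ref{sec:well}}
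\label{sec:p1}

\subsection{The basic inequality}

The residual $\brho$ below is used for existence only.

\begin{lemma}\label{lem:key}
Let $\bw\in W_T$, $\brho\in L^2(0,T;V')$, and $0\le m\in L^4(0,T)$ satisfy
$\|\partial_t\bw+A\bw-\brho\|_{-1}\le m\|\bw\|_{1/2}$ almost everywhere. Then,
for $s\in\{0,-1/2\}$ and an absolute constant $C$,
\begin{equation}\label{key}
\ddt\|\bw\|_s^2+\|\bw\|_{s+1}^2\le Cm^4\|\bw\|_s^2+2\|\brho\|_{s-1}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Pair $\partial_t\bw+A\bw$ with $A^s\bw$. As $\|A^s\bw\|_1=\|\bw\|_{2s+1}$, we get
\[
\frac12\ddt\|\bw\|_s^2+\|\bw\|_{s+1}^2
\le m\|\bw\|_{1/2}\|\bw\|_{2s+1}+\|\brho\|_{s-1}\|\bw\|_{s+1}.
\]
For both values of $s$ we have $\{\frac12,2s+1\}=\{s+\frac12,s+1\}$. Hence, by
\eqref{interp},
\[
\|\bw\|_{1/2}\|\bw\|_{2s+1}=\|\bw\|_{s+1/2}\|\bw\|_{s+1}
\le\|\bw\|_s^{1/2}\|\bw\|_{s+1}^{3/2},
\]
and Young's inequality gives \eqref{key}.
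\end{proof}

\subsection{Proof of Theorem \ref{thm:well}}

In this proof, $C$ depends only on $R$, $T$, $\Gamma$, $\nu$, and $\bff$.

\subsubsection{Energy estimate}
Testing \eqref{weak} by $\bu$ gives
\begin{equation}\label{energy}
\frac12\ddt\|\bu\|^2+\|\bu\|_1^2=(\bff(\bu)+\bu,\bu)\le C(1+\|\bu\|^2).
\end{equation}
Thus $\bu$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$. Using \eqref{interp},
then \eqref{F} with $\bv=\boldsymbol0$, and then the equation, we find
\begin{equation}\label{apriori}
\|\bu\|_{L^4(0,T;V_{1/2})}+\|F(\bu)\|_{L^2(0,T;V')}+\|\bu\|_{W_T}\le C.
\end{equation}
The same bounds hold for the Galerkin approximations $\bu_n(t)\in\Pi_nH$,
\begin{equation}\label{gal}
\partial_t\bu_n+A\bu_n=\Pi_nF(\bu_n),\qquad\bu_n(0)=\Pi_n\bu_0,
\end{equation}
which therefore exist for all times. For any two solutions or approximations, the
coefficient $m$ in \eqref{F} thus satisfies $\int_0^Tm^4\le C$.

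\subsubsection{Existence}
Let $k>n$. By \eqref{F}, Lemma \ref{lem:key} applies to $\bw=\bu_k-\bu_n$ with
$\brho=(\Pi_k-\Pi_n)F(\bu_n)$. Since
$\|\brho\|_{-3/2}^2\le\lambda_n^{-1/2}\|F(\bu_n)\|_{-1}^2$, the case $s=-1/2$ and
Gronwall's lemma yield
\[
\int_0^T\|\bu_k-\bu_n\|_{1/2}^2\le C\|\bu_0-\Pi_n\bu_0\|^2+C\lambda_n^{-1/2}.
\]
So, for every $T$, the sequence $\bu_n$ converges to some $\bu$ in
$L^2(0,T;V_{1/2})$, and also weakly in $W_T$ by \eqref{apriori}. By \eqref{F},
$\Pi_nF(\bu_n)\to F(\bu)$ in $L^1(0,T;V')$. Hence $\bu$ solves \eqref{weak}.

\subsubsection{Uniqueness and smoothing}
Apply Lemma \ref{lem:key} to the difference $\bw=\bu-\bv$ of two weak solutions,
with $\brho=\boldsymbol0$. Gronwall's lemma gives
\[
\|\bw(t)\|_s^2+\int_\tau^t\|\bw\|_{s+1}^2\le C\|\bw(\tau)\|_s^2,
\qquad0\le\tau\le t\le T.
\]
The case $s=0$ proves \eqref{dep} and uniqueness. Integrating it in $\tau$ and
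then using the case $s=-1/2$, we obtain \eqref{smooth}:
\[
t\|\bw(t)\|^2\le C\int_0^t\|\bw\|^2\le C\int_0^t\|\bw\|_{1/2}^2
\le C\|\bw(0)\|_{-1/2}^2 .
\]

\subsubsection{Regularization}
Now let $\bv=\bu(\cdot+h)$. By \eqref{interp} we have
$2t\|\bw\|^2\le t^2\|\bw\|_1^2+\|\bw\|_{-1}^2$, so \eqref{key} with $s=0$ gives
\[
\ddt\big(t^2\|\bw\|^2\big)\le Cm^4\,t^2\|\bw\|^2+\|\bw\|_{-1}^2 .
\]
By Gronwall's lemma and \eqref{apriori} on $(0,T+1)$,
\[
t^2\|\bw(t)\|^2\le C\int_0^T\|\bw\|_{-1}^2
\le Ch^2\int_0^{T+1}\|\partial_t\bu\|_{-1}^2\le Ch^2 .
\]
This is the first bound in \eqref{reg}. It implies $|\ddt\|\bu\|^2|\le C/t$, so
that \eqref{energy} gives $\|\bu(t)\|_1^2\le C/t$ for almost every $t\in(0,T)$.
The bound extends to all $t\in(0,T]$, since $\bu$ is continuous in $H$ and
$\|\cdot\|_1$ is lower semicontinuous on $H$. \qed

\section{Preliminaries on long-time behavior: Proofs of Section \ref{sec:prel}}
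\label{sec:p2}

We use the following elementary properties of a decreasing family of compact
sets. Every neighborhood of the intersection contains one of the sets. A
continuous map sends the intersection onto the intersection of the images. If
all the sets are nonempty, or connected, then so is the intersection.

\subsection{Proof of Proposition \ref{prop:X}}

The definition gives at once
\begin{equation}\label{nested}
X_{t+\tau}\subset X_t\cap S(\tau)X_t\qquad\forall t,\tau\ge0.
\end{equation}

(i) Let $t>0$, and let the trajectories from $\bv_n$ stay in $X$ on $[0,t]$.
Since $X$ is bounded, closed, and convex, a subsequence of $\bv_n$ converges
weakly to some $\bv\in X$, hence strongly in $V_{-1/2}$. By \eqref{smooth}, along
this subsequence $S(\tau)\bv_n\to S(\tau)\bv$ in $H$ for every $\tau\in(0,t]$.
Thus the trajectory from $\bv$ stays in $X$ on $[0,t]$, and
$S(t)\bv_n\to S(t)\bv\in X_t$. So the sets $X_t$ are compact, and they decrease
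by \eqref{nested}.

(ii) By \eqref{nested} and (i),
$X_\infty\subset\bigcap_{t>0}S(1)X_t=S(1)X_\infty$. Given $\bz_0\in X_\infty$,
we can thus choose $\bz_k\in X_\infty$ with $S(1)\bz_{k+1}=\bz_k$. Setting
$\xi(t):=S(t+k)\bz_k$ for $t\ge-k$ defines a complete trajectory with
$\xi(0)=\bz_0$. Its past lies in $\bigcup_{0\le t\le1}S(t)X$, which is bounded by
\eqref{energy}.

(iii) Let $L$ be the constant of Theorem \ref{thm:well} for $T=1$. Split the
closed unit ball of $H$ into finitely many sets, say $N$, of $V_{-1/2}$-diameter
at most $1/(2L)$. By translation and scaling, every $Y\subset X$ of diameter at
most $\delta$ splits into $N$ sets of $V_{-1/2}$-diameter at most $\delta/(2L)$.
By \eqref{smooth}, their images under $S(1)$ have diameter at most $\delta/2$.
Since $X_0=X$ and $X_{k+1}\subset S(1)X_k$, the claim follows by induction. \qed

\subsection{Proof of Proposition \ref{prop:comp}}

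This is the computation of \cite{PS}. Testing \eqref{weak} by Killing fields
gives $\partial_t\bu_K=\PK\bff(\bu)$, whence \eqref{uK}. Subtracting \eqref{uK}
from twice the identity in \eqref{energy}, we see that $y:=\|\bu_{NK}\|^2$
satisfies
\[
y'+4\int_\Gamma\nu|\eps(\bu)|^2=2(\bff(\bu),\bu_{NK}).
\]
By \eqref{korn} and \eqref{NK},
$y'+2\zeta y\le2c_2\sqrt y+2c_3r^2\le\zeta y+\zeta\omega_r$, and \eqref{uNK}
follows. \qed

\section{Bounded trajectories: Proofs of Section \ref{sec:bdd}}\label{sec:p3}

\subsection{Proof of Theorem \ref{thm:sigma}}

Fix $r\ge0$. By \eqref{uK} and \eqref{neg}, $\BB_r$ is positively invariant. By
\eqref{uNK}, so is the bounded, closed, and convex set
\[
X:=\{\bv\in\BB_r:\ \|\bv_{NK}\|^2\le\omega_r+1\},
\]
and every bounded $B\subset\BB_r$ satisfies
\begin{equation}\label{absorb}
S(t)B\subset X\qquad\text{for }t\ge t_B:=\zeta^{-1}\log(1+|B|^2).
\end{equation}
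In particular, all trajectories are bounded in the future, so $\cI=\cJ$.

The sets $X_t=S(t)X$ are nonempty and connected. By Proposition \ref{prop:X},
\[
\cA_r:=X_\infty=\bigcap_{t>0}S(t)X
\]
is a nonempty, compact, connected subset of $\cJ$ of finite fractal dimension.
It attracts $X$, hence every bounded subset of $\BB_r$ by \eqref{absorb}. It is
invariant, because $S(\tau)\cA_r=\bigcap_{t>0}S(t+\tau)X=\cA_r$. Thus $\cA_r$ is
the global attractor in $\BB_r$, and (3) holds.

Lemma \ref{lem:J} gives (2), (4), and $\cA_r\subset V$. It also shows that each
$\bz\in\cJ$ belongs to every closed set that attracts $B_{\bz}$. This proves (5).
Choosing $n\in\N$ with $B_{\bz}\subset\BB_n$, we get $\bz\in\cA_n$, which
completes (1). \qed

\subsection{Proof of Theorem \ref{thm:exp}}

Keep $X$ as above, with $R:=(r^2+\omega_r+1)^{1/2}$. By Proposition
\ref{prop:X}(iii), for $k\ge1$ there is a set $E_k\subset X_k$ of at most $N^k$
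points with $\dist(X_k,E_k)\le2^{1-k}R$. Define
\[
\cM_r:=\overline{\bigcup_{j\ge1}\bigcup_{t\ge0}S(t)E_j}.
\]
This set is positively invariant, and it is compact because it lies in $X_1$.
For every $k\ge1$,
\[
\cM_r\subset X_k\cup\bigcup_{j\le k}\ \bigcup_{0\le t\le k}S(t)E_j .
\]
By \eqref{reg} with $t=T=1$ and the positive invariance of $X$, trajectories
starting in $X_1=S(1)X$ are $L$-Lipschitz in time. The double union therefore
consists of at most $kN^k$ curves of length at most $Lk$. Hence $Ck^2(2N)^k$
balls of radius $2^{1-k}R$ cover $\cM_r$, with $C$ independent of $k$, and the
fractal dimension of $\cM_r$ is at most $1+\log_2N$.

Let $B\subset\BB_r$ be bounded. We claim that
\[
\dist(S(t)B,\cM_r)\le(|B|+2R)\,2^{1+t_B-t}\qquad\forall t\ge0.
\]
For $t\ge t_B+1$, this holds because $S(t)B\subset X_k$ with
$k=\lfloor t-t_B\rfloor$. For smaller $t$, it follows from $|\cM_r|\le R$ and
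from $|S(t)B|\le|B|+R$, which is a consequence of \eqref{uNK}. Since $t_B$ is an
increasing function of $|B|$, the theorem is proved. \qed

\section{Unbounded trajectories: Proofs of Section \ref{sec:unb}}\label{sec:p4}

\subsection{Proof of Theorem \ref{thm:unb}}

Invariance and (3) are in Lemma \ref{lem:J}. Since $c_3=0$, estimate \eqref{uNK}
holds for all solutions, with $\omega_r=\omega_0$. Applying it to data in
$B_{\bz}$ and letting $t\to\infty$, we get $\|\bz_{NK}\|^2\le\omega_0$ for all
$\bz\in\cJ$.

By \eqref{uK} and \eqref{pos}, the function $t\mapsto\max\{R_0,\|\bu_K(t)\|\}$ is
nondecreasing. Let $r\ge R_0$, and let $Q$ be any set on which
$\|\bv_{NK}\|\le D$, where $D\ge\sqrt{\omega_0}$. A trajectory which starts in
$Q$ and is in $\BB_r$ at time $t$ has been in $\BB_r$ at all earlier times, and
it obeys $\|\bu_{NK}\|\le D$ by \eqref{uNK}. In other words,
\begin{equation}\label{trap}
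S(t)Q\cap\BB_r\subset X_t,\qquad\text{where }
X:=\{\bv\in\BB_r:\ \|\bv_{NK}\|\le D\}.
\end{equation}
We combine \eqref{trap} with Proposition \ref{prop:X} for three choices of $Q$.

First, let $Q\supset\cJ$; one admissible choice is $Q=\cJ$. As $\cJ$ is invariant,
\[
\cJ\cap\BB_r\subset\bigcap_{t\ge0}S(t)Q\cap\BB_r\subset X_\infty
\subset\cJ\cap\BB_r .
\]
These sets thus coincide, are compact, and have finite fractal dimension. Since
every bounded set lies in some $\BB_r$, we obtain (1), (2), and (4).

Second, let $Q=B$ be bounded. Then \eqref{trap} gives the convergence in (5) for
$r\ge R_0$, hence also for smaller $r$. Any $\bz\in\cJ$ belongs to
$S(t)B_{\bz}\cap\BB_{\|\bz\|}$ for all $t\ge0$, which proves minimality.

Third, let $Q=\cK$. Fix $\bk\in\cK$, $r>\max\{R_0,\|\bk\|\}$, and $t>0$. The maps
\[
\PK S(\tau):\cK\cap\BB_r\to\cK,\qquad0\le\tau\le t,
\]
form a homotopy starting at the identity. On the sphere of radius $r$ their
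values have norm at least $r$, and so differ from $\bk$. By homotopy invariance
of the Brouwer degree, $\PK S(t)$ takes the value $\bk$; this is trivial if
$\cK=\{\boldsymbol0\}$. By \eqref{trap}, the decreasing compact sets
$\{\bv\in X_t:\bv_K=\bk\}$, $t>0$, are all nonempty. A common point lies in
$X_\infty\subset\cJ$, which proves (6). \qed

\appendix

\section{Strong solutions for Lipschitz viscosity}\label{sec:app}

Together with Theorem \ref{thm:well}, the following statement gives all of
\cite[Theorem~3.1]{PS}. The proof is the classical Galerkin estimate, compare
\cite{Il1,Tem}.

\begin{proposition}[Strong solutions]
Assume \eqref{standing} and $\nu\in W^{1,\infty}(\Gamma)$, and set
\[
Z_{\tau,T}:=C([\tau,T];V)\cap L^2(\tau,T;\bH^2(\Gamma))\cap H^1(\tau,T;H).
\]
If $\bu_0\in V$, then $\bu\in Z_{0,T}$ for all $T>0$, and
\eqref{ns1}--\eqref{ns2} hold almost everywhere for a suitable pressure. If
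$\bu_0\in H$, then $\|\bu\|_{Z_{\tau,T}}\le C/\sqrt\tau$ for $0<\tau<T$, where $C$
depends only on $\|\bu_0\|$, $T$, $\Gamma$, $\nu$, and $\bff$.
\end{proposition}

\begin{proof}
Let $\Lambda\ge0$ be the Hodge Laplacian and $\kappa$ the Gaussian curvature. We
use three standard facts \cite{Tay,PSW}. The divergence-free eigenfields of
$\Lambda$ are smooth and span a dense subspace of $V$. One has
$\|\bv\|_{\bH^2}\le C(\|\Lambda\bv\|+\|\bv\|)$. Finally,
$-2\PG\divg\eps(\bv)=\Lambda\bv-2\kappa\bv$ for smooth $\bv\in V$. For such
$\bv$, integration by parts and the product rule give
\[
\langle A\bv,\Lambda\bv\rangle\ge\nu_*\|\Lambda\bv\|^2-C\|\bv\|_1\|\Lambda\bv\|.
\]
Given $\bv\in V_2$, let $\bv_n$ be its $V_1$-orthogonal projection onto the span
of the first $n$ of these eigenfields. This span contains $\Lambda\bv_n$, so
$\langle A\bv_n,\Lambda\bv_n\rangle=(A\bv,\Lambda\bv_n)$. Hence
$\|\Lambda\bv_n\|\le C\|\bv\|_2$ and, in the limit,
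$\|\bv\|_{\bH^2}\le C\|\bv\|_2$.

By \eqref{sob} and Ladyzhenskaya's inequality for $\nabla_\Gamma\bv$, it follows
that
\[
\|(\bv\cdot\nabla_\Gamma)\bv\|^2\le C\|\bv\|_{1/2}^2\|\bv\|_1\|\bv\|_2 .
\]
Taking the squared norm of both sides of \eqref{gal}, we obtain
\[
\|\partial_t\bu_n\|^2+\ddt\|\bu_n\|_1^2+\|\bu_n\|_2^2\le\|F(\bu_n)\|^2
\le\frac12\|\bu_n\|_2^2+C\big(1+\|\bu_n\|_{1/2}^4\|\bu_n\|_1^2\big).
\]
Let $\bu_0\in V$. Gronwall's lemma, \eqref{apriori}, and the embedding of
$L^2(0,T;V_2)\cap H^1(0,T;H)$ into $C([0,T];V)$ give
$\|\bu\|_{Z_{0,T}}\le C(1+\|\bu_0\|_1)$. All terms of \eqref{ns1} involving $\bu$
are then square integrable, and the Helmholtz decomposition provides the
pressure. If $\bu_0\in H$, we restart at time $\tau$ and use
$\|\bu(\tau)\|_1\le L/\sqrt\tau$ from \eqref{reg}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCGK}
J.~Bana\'skiewicz, A.~N. Carvalho, J.~Garcia-Fuentes, and P.~Kalita.
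Autonomous and non-autonomous unbounded attractors in evolutionary problems.
{\em J. Dynam. Differential Equations}, published online 2022. arXiv:2209.13286.

\bibitem{BFL}
A.~Biswas, C.~Foias, and A.~Larios.
On the attractor for the semi-dissipative Boussinesq equations.
{\em Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 34(2):381--405, 2017.

\bibitem{CG}
V.~V. Chepyzhov and A.~Yu. Goritskii.
Unbounded attractors of evolution equations.
{\em Adv. Soviet Math.}, 10:85--128, 1992.

\bibitem{CS}
R.~Czaja and S.~Sonner.
A panoramic view of exponential attractors.
arXiv:2506.10388, 2025.

\bibitem{EFNT}
A.~Eden, C.~Foias, B.~Nicolaenko, and R.~Temam.
{\em Exponential attractors for dissipative evolution equations}.
Masson, Paris; Wiley, Chichester, 1994.

\bibitem{EMZ}
M.~Efendiev, A.~Miranville, and S.~Zelik.
Exponential attractors for a nonlinear reaction-diffusion system in $\R^3$.
{\em C. R. Acad. Sci. Paris S\'er. I Math.}, 330:713--718, 2000.

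\bibitem{GMT}
A.~Giorgini, A.~Miranville, and R.~Temam.
Uniqueness and regularity for the Navier--Stokes--Cahn--Hilliard system.
{\em SIAM J. Math. Anal.}, 51:2535--2574, 2019.

\bibitem{Il1}
A.~A. Ilyin.
The Navier--Stokes and Euler equations on two-dimensional closed manifolds.
{\em Math. USSR-Sb.}, 69(2):559--579, 1991.

\bibitem{Il2}
A.~A. Ilyin.
Partly dissipative semigroups generated by the Navier--Stokes system on
two-dimensional manifolds, and their attractors.
{\em Mat. Sb.}, 184(1):55--88, 1993.

\bibitem{JOR}
T.~Jankuhn, M.~A. Olshanskii, and A.~Reusken.
Incompressible fluid problems on embedded surfaces: modeling and variational
formulations.
{\em Interfaces Free Bound.}, 20(3):353--377, 2018.

\bibitem{KZ}
V.~Kalantarov and S.~Zelik.
Finite-dimensional attractors for the quasi-linear strongly-damped wave equation.
{\em J. Differential Equations}, 247:1120--1155, 2009.

\bibitem{Lad}
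O.~A. Ladyzhenskaya.
Solution ``in the large'' of the nonstationary boundary value problem for the
Navier--Stokes system with two space variables.
{\em Comm. Pure Appl. Math.}, 12:427--433, 1959.

\bibitem{LM}
J.-L. Lions and E.~Magenes.
{\em Non-homogeneous boundary value problems and applications. Vol.~I}.
Springer, Berlin, 1972.

\bibitem{MP}
J.~M\'alek and D.~Pra\v{z}\'ak.
Large time behavior via the method of $\ell$-trajectories.
{\em J. Differential Equations}, 181:243--279, 2002.

\bibitem{PS}
A.~Poiatti and U.~Stefanelli.
Long-time behavior of the tangential surface Navier--Stokes equation.
arXiv:2412.05902, 2024.

\bibitem{PSW}
J.~Pr\"uss, G.~Simonett, and M.~Wilke.
On the Navier--Stokes equations on surfaces.
{\em J. Evol. Equ.}, 21(3):3153--3179, 2021.

\bibitem{Ent}
{\em Sharp entropy bounds for global attractors of evolution inclusions without
uniqueness}.
Preprint, arXiv:2612.25671, 2026.

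\bibitem{SW}
G.~Simonett and M.~Wilke.
$H^\infty$-calculus for the surface Stokes operator and applications.
{\em J. Math. Fluid Mech.}, 24(4):Paper No.~109, 2022.

\bibitem{Tay}
M.~E. Taylor.
{\em Partial differential equations}, Vols.~I--III.
Springer, New York, second edition, 2011.

\bibitem{Tem}
R.~Temam.
{\em Navier--Stokes equations. Theory and numerical analysis}.
North-Holland, Amsterdam, third edition, 1984.

\end{thebibliography}

\end{document}
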